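# Efficient Bandit Learning with Approximation Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

A learner repeatedly solves a combinatorial optimization problem whose weights are chosen by an adversary. It observes only the total weight of each solution it picks, and its only tool is an $\alpha$-approximation algorithm for the offline problem. Since Kakade, Kalai and Ligett (2007), the best $\alpha$-regret known for this setting has been of order $T^{2/3}$. Hazan, Hu, Li and Li (2018) asked whether order $\sqrt T$ is attainable with polylogarithmically many calls to the algorithm per round. We resolve this question. The answer is yes for every packing problem and every covering problem: we obtain $\tilde O(\sqrt T)$ for packing, and $O(\log T)$ for covering with $\alpha>1$. The answer is no in general: improving on the exponent $2/3$ takes exponentially many calls, and cannot be done in polynomial time even for explicitly described problems unless $\mathsf{NP}=\mathsf{RP}$. Our learners resemble the mechanism of Collina, Roth and Shao (2023). They feed the offline algorithm forecasts that are unbiased only with respect to its decisions, and then adjust those decisions slightly.

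## 1 Introduction

Many recurring decisions are *linear combinatorial problems*: we pick a feasible set of items, and we pay or earn the sum of their weights. The weights often change from day to day, and we often learn only the sum. Two examples show what we have in mind.

1. **Covering.** Every week a firm hires carriers that together must serve all of its regions. The carriers' costs fluctuate, and the firm sees a single combined bill. Can it do as well as if it had known all the costs and run the greedy set cover algorithm once?
2. **Packing.** Every day a publisher fills a page with advertisements that must fit the space and must not conflict. It sees only the page's total revenue. Can it do as well as if it had known each advertisement's total revenue in advance?

Both offline problems are NP-hard, so the natural goal is low *$\alpha$-regret*: performance close to $\alpha$ times that of the best fixed solution, where $\alpha$ is the ratio of an available approximation algorithm. Kakade, Kalai and Ligett (2007) showed that any such algorithm yields $\alpha$-regret $O(\sqrt T)$ when all weights are revealed after each round. When only the sum is revealed (*bandit feedback*), they obtained $O(T^{2/3})$, given a *spanner*, which is a well-conditioned basis of feasible solutions.

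Garber (2017) and Hazan, Hu, Li and Li (2018) greatly reduced the number of calls to the algorithm, but the bandit rate stayed at $T^{2/3}$. The latter paper asks for $\tilde O(\sqrt T)$ regret under bandit feedback with polylogarithmically many calls per round on average. Two difficulties stand in the way.

1. **Costly Exploration.** These reductions learn the weights by occasionally playing the spanner, whose members may be bad solutions. Balancing this cost against estimation error gives $T^{2/3}$. A faster learner must extract information from good solutions.
2. **One-Sided Guarantees.** An approximation algorithm accepts weights of only one sign. It can produce random solutions that are *at least as good* as a fractional target. Bandit estimators need more: they need control over how the solutions vary around the target.

### 1.1 Our Results

With $d$ items, we prove the following. The upper bounds hold in polynomial time, with $O(d^3\log(dT))$ calls per round on average, and need no spanner.

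| Problem class | Earlier reductions | This paper |
|---|---|---|
| Packing | $T^{2/3}$ | $O(d^{5/2}\sqrt{T\log(dT)})$ (Theorem 2) |
| Covering, $\alpha>1$ | $T^{2/3}$ | $O_\alpha(d^6\log(dT))$ (Theorem 3) |
| General, with a spanner | $T^{2/3}$ | $\Omega(T^{2/3})$ is unavoidable (Theorem 4) |

**Unbiased Forecasts—Running the Offline Algorithm Unchanged:** Collina, Roth and Shao (2023) study a Principal who has a good policy for every prior but faces adversarial states. They show that she can substitute forecasts for the prior, and that the forecasts need to be unbiased only conditional on the decisions they induce. An approximation algorithm is in the same position as her policy: it is reliable only for the input it receives. We give it forecasts of the weights that are unbiased with respect to the items it selects.

**Informative Response Oracles—Exploring for Free:** The same authors do not deploy the policy that is nominally best for the forecast. An oracle replaces it by a nearby "stable" policy of almost the same value. We make a similar replacement, but we ask that the new solution be *informative*. We prove a regret bound for any oracle with this property, and then construct one for packing and one for covering.

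**Impossibility—Structure Is Needed:** For general problems no such improvement is possible. Our hard instances have binary solutions, independent and identically distributed costs, a known spanner, and an *exact* polynomial time algorithm for nonnegative costs. Regret $\mathrm{poly}(d)\sqrt T$ is attainable on them in exponential time, so the obstacle is computational.

**Guide to the Paper.** Section 2 gives the model and Section 3 the structural assumptions. Section 4 reduces learning to informative response oracles, and Section 5 constructs them. Section 6 contains the impossibility results.

### 1.2 Additional Related Work

With *exact* optimization over weights of both signs, regret $\tilde O(\sqrt T)$ is attainable efficiently (Hazan and Karnin, 2016). Ito et al. (2019) attain it with polylogarithmically many calls per round, which answers the question above for that kind of access. Our Algorithm 1 runs continuous exponential weights on a shrinking polytope. This device appears in Hazan et al. (2018) for full information and in Ito et al. (2019) for exact optimization, and these are the works closest to ours. Niazadeh et al. (2021) obtain bandit rate $T^{2/3}$ for a class of greedy algorithms.

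Turning an approximation algorithm into a distribution over solutions goes back to Carr and Vempala (2002). Cai, Daskalakis and Weinberg (2013) and Hazan et al. (2018) give versions that either decompose a point or separate it. Lavi and Swamy (2011) remove items to make such a decomposition exact, as we do for packing. Their method needs an algorithm whose guarantee is relative to a known linear relaxation, and we assume no relaxation. Our packing estimator is that of Abernethy, Hazan and Rakhlin (2008). For covering we use the lifting of Lovász and Schrijver (1991) and the standard trick of guessing one item of the optimum.

The forecasts of Collina et al. come from Noarov et al. (2023). Roth and Shi (2024) use them to serve many decision makers at once. Our Lemma 1 is a known one-round version of such forecasting. It is the "outgoing" minimax statement of Foster and Hart (2021), solved efficiently as an expected variational inequality by Zhang et al. (2025); see also Farina and Perdomo (2026).

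Kakade et al. showed that a bandit reduction can fail without a spanner. Our lower bound holds with one, and it uses the tension between cheap and informative actions familiar from partial monitoring (Cesa-Bianchi, Lugosi and Stoltz, 2006). To our knowledge, Theorems 2–4 are new.

## 2 Model

There are $d\ge2$ items and a nonempty family $\mathcal K\subseteq\{0,1\}^d$ of feasible sets, called *actions*. We treat rewards as negative losses. In a *cost problem*, weights lie in $\mathcal F=[0,1]^d$ and $\alpha\ge1$. In a *reward problem*, they lie in $\mathcal F=[-1,0]^d$ and $0<\alpha\le1$.

An $\alpha$-approximation algorithm takes any nonnegative multiple $w$ of a vector in $\mathcal F$ and returns $\mathsf{Alg}(w)\in\mathcal K$ with

$$\langle w,\mathsf{Alg}(w)\rangle\le\alpha\langle w,x\rangle\qquad\text{for all }x\in\mathcal K. \tag{1}$$

An adversary fixes $f_1,\dots,f_T\in\mathcal F$ in advance.

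> **Protocol 1: Interaction at round $t$**
> 1. The learner calls $\mathsf{Alg}$ on inputs of its choice.
> 2. The learner plays an action $x_t\in\mathcal K$.
> 3. The learner observes only $\ell_t=\langle f_t,x_t\rangle$.

**Definition 1 ($\alpha$-Regret).**

$$\mathrm{Reg}_\alpha=\mathbb E\sum_{t=1}^T\ell_t-\alpha\min_{x\in\mathcal K}\sum_{t=1}^T\langle f_t,x\rangle .$$

In the upper bounds we assume $T\ge d^3$, since otherwise they exceed the trivial bound $dT$. Their running times count arithmetic operations on real numbers and calls to $\mathsf{Alg}$.

## 3 Structural Assumptions

Each of our two upper bounds uses one of the following assumptions.

**Assumption 1 (Packing).** The problem is a reward problem, and every subset of an action is an action.

**Assumption 2 (Covering).** The problem is a cost problem, and every superset of an action is an action.

The first holds for knapsack, independent set, set packing and matroid intersection. The second holds for set cover, vertex cover, multicut and Steiner connectivity. Neither restricts how $\mathsf{Alg}$ works.

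By (1), in a reward problem $\mathsf{Alg}(-e_i)$ contains $i$ exactly when some action does. In a cost problem $\mathsf{Alg}(e_i)$ omits $i$ exactly when some action does. So $d$ calls identify the useless items of a packing problem, or the mandatory items of a covering problem.

Earlier reductions use the following assumption, in various normalizations.

**Assumption 3 (Spanner).** The learner is given $d$ linearly independent actions such that every action is a linear combination of them with coefficients of size at most $\mathrm{poly}(d)$.

Section 6 shows that Assumption 3 does not suffice to improve on $T^{2/3}$.

## 4 Problems with Informative Response Oracles

Suppose that we forecast $w$ and play $x=\mathsf{Alg}(w)$, and the true weights are $f$. By (1), for every action $x^*$,

$$\langle f,x\rangle-\alpha\langle f,x^*\rangle\le\langle f-w,\;x-\alpha x^*\rangle .$$

So regret is controlled by the overall bias of the forecasts and by their bias conditional on the $d$ events "item $i$ is selected". Under bandit feedback we cannot observe these biases. We therefore keep a fractional guess $y$ of $\alpha x^*$, and in each round we make the forecast error small in the direction $r(w)=\mathsf{Alg}(w)-y$, whatever $f$ turns out to be.

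**Lemma 1 (Unbiased Forecasts).** *Let $r:\mathcal F\to[-M,M]^d$ be any map and let $0<\tau\le M$. In polynomial time and with $O(d^2\log(dM/\tau))$ evaluations of $r$, we can find a distribution $\nu$ on the evaluated points such that*

$$\mathbb E_{w\sim\nu}\langle f-w,r(w)\rangle\le\tau\qquad\text{for all }f\in\mathcal F.$$

*Consequently, one of the following holds:*

* *(refutation) some evaluated $w$ has $\langle w,r(w)\rangle>\tau$;*
* *(match) $\langle f,\mathbb E_{w\sim\nu}\,r(w)\rangle\le2\tau$ for all $f\in\mathcal F$.*

A refutation shows that the guess was unrealistic. A match gives a random action that is as good as the guess. We also need this action to be informative about $f$, which the next definition makes precise. It lets us represent the benchmark in a larger space $\mathbb R^D$.

**Definition 2 (Informative Response Oracle).** Fix parameters $\bar\alpha>0$, $\rho\ge1$, $\gamma\ge0$ and $0<\epsilon<1$. Fix maps $z:\mathcal K\to[0,1]^D$ and $g:\mathcal F\to\mathbb R^D$ with $\|g(f)\|_1\le d\rho$. An *$(\bar\alpha,\rho,\gamma,\epsilon)$-informative response oracle* takes a vector $m$ and an invertible matrix $A$ such that

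$$E=\{m+Au:\|u\|_2\le1\}\subseteq[0,1]^D,$$

and returns one of two objects.

* A **cut** is a pair $y\in E$, $a\ne0$ such that $\langle a,z'\rangle\le\langle a,y\rangle$ for every $z'$ within $\ell_\infty$ distance $\epsilon$ of $z(\mathcal K)$.
* A **plan** is a distribution over pairs $(x,v)\in\mathcal K\times\mathbb R^D$ such that, for all $f\in\mathcal F$ and $x^*\in\mathcal K$:
  * **(P1)** $\mathbb E\langle f,x\rangle-\bar\alpha\langle f,x^*\rangle\le\langle g(f),m-z(x^*)\rangle+\gamma$;
  * **(P2)** $\mathbb E[\langle f,x\rangle\,v]=g(f)$;
  * **(P3)** $\|A^\top v\|_2\le\rho$ always.

Property (P1) says that the plan is as good as the guess $m$, so it pays nothing extra for exploration. Properties (P2) and (P3) say that the feedback yields an unbiased estimate that is accurate in the directions where $E$ is wide.

> **Algorithm 1: Learner's choice at round $t$** (step size $\eta$; initially $\mathcal R=[0,1]^D$ and $c=0$)
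> 1. Let $q$ be the density on $\mathcal R$ proportional to $e^{-\langle c,z\rangle}$, with mean $\mu$ and covariance $\Sigma$. Find $m$ and $A$ with
> $$\|\Sigma^{-1/2}(m-\mu)\|_2\le\tfrac1{10T},\qquad \tfrac1{400}\Sigma\preceq AA^\top\preceq\tfrac1{100}\Sigma .$$
> 2. Call the oracle on $(m,A)$. If it returns a cut, intersect $\mathcal R$ with $\{z:\langle a,z\rangle\le\langle a,y\rangle\}$ and go to Step 1.
> 3. Draw $(x_t,v_t)$ from the plan, play $x_t$, and add $\eta\ell_tv_t$ to $c$.

**Theorem 1.** *Let $0<\eta\le1/(40d\rho)$. Given an $(\bar\alpha,\rho,\gamma,\epsilon)$-informative response oracle, Algorithm 1 satisfies, for every $x^*\in\mathcal K$,*

$$\mathbb E\sum_t\ell_t\le\bar\alpha\sum_t\langle f_t,x^*\rangle+\frac{D\ln(1/\epsilon)}\eta+2400\,\eta\rho^2\,\mathbb E\sum_t\ell_t^2+\gamma T+d\rho(1+\epsilon T).$$

*It calls the oracle at most $13T+6D\ln(1/\epsilon)$ times in expectation.*

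**Lemma 2 (Implementation).** *Step 1 can be implemented by sampling, in time polynomial in $D$, $T$ and $\log(1/\epsilon)$. This adds at most $2d$ to the expected loss and multiplies the bound on oracle calls by a constant.*

The proofs of these three statements are in Appendix B.

## 5 Constructing Informative Response Oracles

### 5.1 Packing Problems

A match gives each item at least its target probability, up to a small error. In a packing problem we can discard the surplus, and so match a whole collection of targets exactly. We first delete the useless items, after which every singleton is an action.

> **Algorithm 2: Oracle for packing** (with $\tau=d\epsilon$ and $\beta=1/(1+2d\tau)$)
> 1. For each of the $2d$ points $y=m\pm Ae_j$, apply Lemma 1 to $r(w)=\mathsf{Alg}(w)-y$. If some $w$ is a refutation, return the cut $(y,-w)$.
> 2. Otherwise, use Lemma 3 below to obtain for each $y$ a distribution $P_y$ over actions with mean $\beta y$.
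> 3. Return the following plan. Draw $j\in[d]$ and $\xi\in\{-1,1\}$ uniformly, draw $x\sim P_{m+\xi Ae_j}$, and set $v=(d\xi/\beta)A^{-\top}e_j$.

**Theorem 2 (Packing).** *Under Assumption 1, there is a polynomial time learner with*

$$\mathrm{Reg}_\alpha=O\big(d^{5/2}\sqrt{T\log(dT)}\big).$$

*It makes $O(d^3T\log(dT))$ calls to $\mathsf{Alg}$ in expectation.*

*Proof.* Take $D=d$, $z(x)=\alpha x$, $g(f)=f$ and $\epsilon=1/(2d^3T)$. The theorem follows from two lemmas.

**Lemma 3.** *From a match for $y$, we can construct a distribution over actions with mean exactly $\beta y$.*

*Proof.* Taking $f=-e_i$ in the match shows that $\mathsf{Alg}(w)$, for $w\sim\nu$, contains $i$ with probability at least $y_i-2\tau$. Use this action with probability $\beta$, and a uniformly random singleton otherwise. Item $i$ then appears with a known probability

$$p_i\ge\beta(y_i-2\tau)+(1-\beta)/d=\beta y_i\ge0 .$$

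Whenever it appears, keep it with probability $\beta y_i/p_i$. The result is an action by Assumption 1. ∎

**Lemma 4.** *Algorithm 2 is an $(\alpha,2d,1/T,\epsilon)$-informative response oracle.*

*Proof.* If $w$ is a refutation, then (1) gives

$$\langle w,\alpha x\rangle\ge\langle w,\mathsf{Alg}(w)\rangle>\langle w,y\rangle+\tau\qquad\text{for all }x\in\mathcal K.$$

In particular $w\neq0$. Moving $\alpha x$ by $\epsilon$ in $\ell_\infty$ changes the left side by at most $d\epsilon=\tau$. So the cut is valid.

The plan has $\mathbb Ex=\beta m$. Hence $\mathbb E\langle f,x\rangle\le\langle f,m\rangle+(1-\beta)d$, and $(1-\beta)d\le2d^3\epsilon=1/T$. This is (P1). Averaging over $\xi$ cancels the contribution of $m$, so

$$\mathbb E[\langle f,x\rangle v]=\sum_j\langle f,Ae_j\rangle A^{-\top}e_j=f .$$

This is (P2). Finally, $\|A^\top v\|_2=d/\beta\le2d$. ∎

If $d\ln(1/\epsilon)>T$, the regret bound is trivial. Otherwise apply Theorem 1 and Lemma 2 with $\eta=\sqrt{d\ln(1/\epsilon)/T}\,/(80d^2)$, using $\ell_t^2\le d^2$. There are $O(T)$ oracle calls in expectation, and each makes $O(d^3\log(dT))$ calls to $\mathsf{Alg}$. ∎

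### 5.2 Covering Problems

The symmetric construction fails for covering. The target $\alpha x^*$ has coordinates above 1, which no distribution over sets can match. Moreover, we can measure an item's cost by adding it only when the current action omits it.

Our remedy is to condition on whether a random item $i$ belongs to $x^*$. If it does not, we forbid $i$, which lets us experiment by adding it back. If it does, we tell $\mathsf{Alg}$ that $i$ is free, and so pay for it once rather than $\alpha$ times. Half of this saving pays for the experiments, and the other half absorbs the learning error. The forecasts must now be unbiased for the $O(d^2)$ events "we take this branch and select item $j$".

Let $J$ be the set of items that are not mandatory, and let $k=|J|$. If $k=0$ there is only one action, so assume $k\ge1$. Set

$$\kappa=\tfrac12\min\{\alpha-1,1\},\qquad\bar\alpha=\alpha-\frac{\alpha-1}{2d},\qquad\epsilon=\frac1{dT},\qquad\tau=3\alpha d\epsilon .$$

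We work with $J\times J$ matrices, so $D=k^2$. Let $e_{ii}$ be the matrix unit at $(i,i)$, and define

$$z(x)=(x_ix_j)_{i,j\in J},\qquad g(f)=\bar\alpha\sum_{i\in J}f_ie_{ii}.$$

For $i\in J$, $b\in\{0,1\}$ and $w\in\mathcal F$, let $x^{i,b}(w)$ be the output of $\mathsf{Alg}$ on the following weights: $w_j$ for $j\in J\setminus\{i\}$, zero outside $J$, and $(1-b)\alpha d$ for item $i$. By (1),

$$\sum_{j\in J\setminus\{i\}}w_j\big(x^{i,b}_j(w)-\alpha x_j\big)\le0\qquad\text{for all }x\in\mathcal K\text{ with }x_i=b. \tag{2}$$

Also, $x^{i,0}(w)$ omits $i$. Indeed, some action omits $i$, so the output has weight at most $\alpha(d-1)$.

For a matrix $z$, define vectors $r^{i,b}(w;z)\in\mathbb R^d$ that vanish outside $J\setminus\{i\}$ and otherwise have entries

$$r^{i,1}_j(w;z)=z_{ii}\,x^{i,1}_j(w)-\alpha z_{ij},\qquad r^{i,0}_j(w;z)=(1-z_{ii})\,x^{i,0}_j(w)-\alpha(z_{jj}-z_{ij}).$$

> **Algorithm 3: Oracle for covering**
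> 1. For each $(i,b)$, apply Lemma 1 to $w\mapsto r^{i,b}(w;m)$ with $M=2\alpha$, obtaining $\nu^{i,b}$. If some $w$ is a refutation, return the cut $(m,a)$, where $a$ is the linear part of the affine function $z\mapsto\langle w,r^{i,b}(w;z)\rangle$.
> 2. Otherwise return the following plan. Draw $i\in J$ uniformly, then $b\sim\mathrm{Ber}(m_{ii})$, then $w\sim\nu^{i,b}$.
>    * If $b=1$, set $x=x^{i,1}(w)$ and $v=0$.
>    * If $b=0$, let $\pi=\kappa m_{ii}$, draw $\chi\sim\mathrm{Ber}(\pi)$ independently, and set
> $$x=x^{i,0}(w)+\chi e_i,\qquad v=\frac{\bar\alpha k}{1-m_{ii}}\cdot\frac{\chi-\pi}{\pi(1-\pi)}\,e_{ii}.$$

**Theorem 3 (Covering).** *Under Assumption 2 with $\alpha>1$, there is a polynomial time learner with*

$$\mathrm{Reg}_\alpha=O\Big(\frac{\alpha^5}{(\alpha-1)^3}\,d^6\log(dT)\Big).$$

*It makes $O(d^3T\log(dT))$ calls to $\mathsf{Alg}$ in expectation.*

*Proof.* Let $\rho=2\alpha d/\kappa$. We check cuts and plans separately.

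**Lemma 5.** *Every cut returned by Algorithm 3 is valid.*

*Proof.* Let $h(z)=\langle w,r^{i,b}(w;z)\rangle$, so that $h(m)>\tau$. For $x\in\mathcal K$ and $j\in J\setminus\{i\}$,

$$r_j^{i,b}(w;z(x))=\mathbf 1[x_i=b]\,\big(x^{i,b}_j(w)-\alpha x_j\big).$$

So $h(z(x))\le0$ by (2), and in particular $a\ne0$. Since $\|a\|_1\le d+2\alpha d\le3\alpha d$, every $z'$ within distance $\epsilon$ of $z(\mathcal K)$ has $h(z')\le\tau<h(m)$. ∎

**Lemma 6.** *Every plan returned by Algorithm 3 satisfies (P1)–(P3) with parameters $\bar\alpha$, $\rho$ and $\gamma=4\tau$.*

*Proof.* The plan's actions are feasible by Assumption 2. Because $A$ is invertible and $E\subseteq[0,1]^D$,

$$0<\|A^\top e_{ii}\|_2\le\min\{m_{ii},1-m_{ii}\}\le2m_{ii}(1-m_{ii}). \tag{3}$$

In particular, the plan is well defined.

For (P1), condition on $i$. Adding the matches for $b=0$ and $b=1$ cancels the entries $m_{ij}$. This shows that the expected cost of the items in $J\setminus\{i\}$ is at most

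$$\alpha\sum_{j\in J\setminus\{i\}}f_jm_{jj}+4\tau .$$

Item $i$ is played with probability at most $(1+\kappa)m_{ii}\le(\alpha-\frac{\alpha-1}2)m_{ii}$. Averaging over $i$ and using $k\le d$, the expected cost of the items in $J$ is at most $\langle g(f),m\rangle+4\tau$. The mandatory items belong to both $x$ and $x^*$, and $\bar\alpha\ge1$. This gives (P1).

For (P2), condition on $i$, on $b=0$ and on $w$. Then

$$\mathbb E\Big[\langle f,x\rangle\frac{\chi-\pi}{\pi(1-\pi)}\Big]=f_i .$$

Item $i$ and branch $b=0$ are drawn with probability $(1-m_{ii})/k$. Summing over $i$ gives $g(f)$.

For (P3), $\pi\le1/2$ implies that the coefficient of $e_{ii}$ in $v$ has absolute value at most $\alpha d/(\kappa m_{ii}(1-m_{ii}))$. Now use (3). ∎

Let $\theta=1-\bar\alpha/\alpha=(\alpha-1)/(2\alpha d)$, which is at most $1/2$. Apply Theorem 1 with $\eta=\theta/(2400\rho^2d)$. Costs are nonnegative, so $\ell_t^2\le d\ell_t$, and we obtain

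$$(1-\theta)\,\mathbb E\sum_t\ell_t\le\bar\alpha\sum_t\langle f_t,x^*\rangle+\frac{2400\rho^2d^3\ln(dT)}\theta+12\alpha+2d\rho .$$

Divide by $1-\theta=\bar\alpha/\alpha$, use $1/\kappa\le2\alpha/(\alpha-1)$, and apply Lemma 2. The calls are counted as in Theorem 2. ∎

The logarithmic rate is possible because conditioning improves the ratio from $\alpha$ to $\bar\alpha$. When $\alpha=1$ there is no improvement. In that case, however, $\mathsf{Alg}$ extends to weights of both signs: set the negative weights to zero, solve, and add those items. The known $\tilde O(\sqrt T)$ bounds for exact optimization then apply.

## 6 Impossibility Results

### 6.1 A Spanner Is Not Enough

Let $d=2n+1$. The items are a special item $\star$ and the items $(i,b)$ for $i\in[n]$ and $b\in\{0,1\}$. For $H\subseteq\{0,1\}^n$, the family $\mathcal K_H$ has three kinds of actions:

* the *pairs* $\{(i,0),(i,1)\}$;
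* the *probes* $\{\star\}$ and $\{\star,(i,b)\}$;
* the *keys* $\{(i,\sigma_i):i\in[n]\}$, for $\sigma\in H$.

The $d$ probes form a spanner, because the inverse of their matrix has entries in $\{-1,0,1\}$.

**Lemma 7.** *For nonnegative weights, an exactly optimal action in $\mathcal K_H$ can be found in polynomial time with $n+1$ tests of membership in $H$.*

We take this algorithm as $\mathsf{Alg}$. It satisfies (1) for every $\alpha\ge1$.

**Theorem 4 (General Problems).** *Let $n\ge3$, $T\ge27$ and $\alpha\ge1$.*

1. *Suppose that a learner accesses $\mathcal K_H$ only through the spanner, calls to $\mathsf{Alg}$ and feasibility tests. Suppose also that on every instance it makes at most $2^n/(400(n+1))$ calls and tests in expectation. Then on some instance $\mathrm{Reg}_\alpha>T^{2/3}/100$.*
2. *Let $H$ be the set of satisfying assignments of a CNF formula $\varphi$ that is given to the learner. Suppose that a randomized learner runs in expected time polynomial in $|\varphi|$ and $T$, and guarantees $\mathrm{Reg}_\alpha\le|\varphi|^CT^{2/3-\delta}$ for constants $C,\delta>0$. Then $\mathsf{NP}=\mathsf{RP}$.*

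For a learner that makes $\mathrm{poly}(d,T)$ calls, Part 1 applies with $d=O(\log T)$. So no such learner guarantees $\mathrm{poly}(d)\,T^{2/3-\delta}$, and the exponent of Kakade et al. is optimal.

In the hard instance one key costs nothing. Pairs are cheap but reveal nothing about this key, while probes are expensive and reveal very little. The algorithm $\mathsf{Alg}$ returns the key only on inputs that nearly identify it already. The proofs are in Appendix C.

**Remark (Rewards).** Part 1 transfers to reward problems with real-valued actions, for learners that play only actions that they were given or that $\mathsf{Alg}$ returned. Map $x$ to $\bar x=(\mathbf 1-x,1)$. Map the cost vectors $f_t$ of Appendix C to the rewards $(f_t,\,n-\|f_t\|_1)/n$. Then $\bar x$ earns $1-\langle f_t,x\rangle/n$. Let the actions be all the vectors $\bar x$ and $\alpha\bar x$. Give the learner the scaled probes and pairs, and let $\mathsf{Alg}$ return $\alpha$ times an exact maximizer. The $\alpha$-regret is then $\alpha/n$ times the cost incurred in $\mathcal K_H$.

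### 6.2 The Packing Rate Cannot Be Improved

One might hope for a logarithmic rate in packing problems as well. A black-box reduction cannot provide one.

**Proposition 1.** *There is a packing problem with a $\frac12$-approximation algorithm on which every learner that plays only subsets of the algorithm's outputs has worst-case regret $\mathrm{Reg}_{1/2}=\Omega(\sqrt T)$.*

## 7 Discussion and Conclusion

An approximation algorithm and a spanner guarantee bandit regret of order $T^{2/3}$, and in general they guarantee no more. Being able to remove items lowers the rate to $\tilde O(\sqrt T)$ for rewards. Being able to add items lowers it to $O(\log T)$ for costs when $\alpha>1$. Both improvements come from forecasts that are unbiased only for the algorithm's decisions, together with small changes to those decisions.

We have not optimized the dependence on $d$, and our bounds hold in expectation against an adversary who fixes the weights in advance. Theorem 1 applies to any problem with an informative response oracle. It would be useful to know which natural problems outside our two classes have one, with maximum cut as a first test case.

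## A Table of Notation

| Symbol | Description |
|---|---|
| $\mathcal K,\ \mathcal F$ | Actions and weight vectors |
| $f_t,\ w,\ \ell_t$ | True weights, a forecast, and the observed loss |
| $z(x),\ g(f)$ | Representations of actions and weights in $\mathbb R^D$ |
| $\mathcal R,\ q,\ \mu,\ \Sigma$ | Current polytope, and the density on it with its mean and covariance |
| $m,\ A$ | Center and shape of the ellipsoid given to the oracle |

## B Proofs from Section 4

### B.1 Proof of Lemma 1

Run the central-cut ellipsoid method (Grötschel, Lovász and Schrijver, 1988), starting from the smallest ball containing $\mathcal F$. If the center lies outside $\mathcal F$, cut parallel to a violated facet. If the center $w_j$ lies in $\mathcal F$, evaluate $r(w_j)$ and keep the halfspace $\{f:\langle f-w_j,r(w_j)\rangle\ge0\}$. If $r(w_j)=0$, return the point mass at $w_j$.

Each step multiplies the volume by at most $e^{-1/(2d+2)}$. Let $\lambda=\tau/(dM)$. After $O(d^2\log(1/\lambda))$ steps, the volume is below $\lambda^d$.

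Suppose that some $f\in\mathcal F$ had $\langle f-w_j,r(w_j)\rangle>\tau$ for all $j$. Then every point of the cube $(1-\lambda)f+\lambda\mathcal F$ would have been kept, since moving to such a point changes each inner product by at most $\lambda dM=\tau$. This cube has volume $\lambda^d$, a contradiction.

Hence $\max_{f\in\mathcal F}\min_j\langle f-w_j,r(w_j)\rangle\le\tau$. The minimax theorem gives $\nu$, and linear programming finds it. If there is no refutation, adding $\mathbb E\langle w,r(w)\rangle\le\tau$ gives the match. ∎

### B.2 Proof of Theorem 1

We use the following facts from Section 5 of Lovász and Vempala (2007).

**Fact 1.** *Marginals of log-concave densities are log-concave. Let $X$ have a log-concave density on $\mathbb R$, with mean zero and variance $s^2$. Then $\Pr(X\ge0)\ge1/e$, the density is at most $1/s$, and $\Pr(|X|>us)\le e^{1-u}$ for all $u\ge0$.*

The tail bound gives $\mathbb E|X|^j\le e\,j!\,s^j$. So when $s\le1/2$,

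$$\ln\mathbb Ee^X\le e\sum_{j\ge2}s^j\le6s^2. \tag{4}$$

Fix $x^*$. Let $Q\subseteq[0,1]^D$ be an axis-parallel cube of side $\epsilon$ that contains $z(x^*)$, and let $\bar z$ be its center. No cut removes a point of $Q$, so $Q\subseteq\mathcal R$ at all times.

**Lemma 8.** *In Step 2 we have $E\subseteq\mathcal R$, and every cut removes at least $1/6$ of the mass of $q$.*

*Proof.* Every $y\in E$ has $\|\Sigma^{-1/2}(y-\mu)\|_2\le1/5$. So for every $a\ne0$, Fact 1 gives

$$\Pr_{z\sim q}\big(\langle a,z\rangle>\langle a,y\rangle\big)\ge\frac1e-\frac15>\frac16 .$$

This proves the second claim. It also shows that no hyperplane separates $y$ from $\mathcal R$, which proves the first. ∎

**Lemma 9.** *The density $q$ has standard deviation at least $\epsilon/(5(2D+\|c\|_1))$ in every unit direction.*

*Proof.* Let $\lambda=1/(2D+\|c\|_1)$ and let $u$ be a unit vector. The maps

$$\phi_\pm(z)=(1-\lambda)z+\lambda(\bar z\pm\epsilon u/2)$$

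send $\mathcal R$ into itself. Each has Jacobian $(1-\lambda)^D\ge1/2$ and changes $\langle c,z\rangle$ by at most 1. So the image of $q$ under either map has density at most $2e\,q$, and the same holds for the equal mixture of the two images. This mixture has variance at least $(\lambda\epsilon/2)^2$ in direction $u$. Therefore $q$ has variance at least $(\lambda\epsilon/2)^2/(2e)\ge(\lambda\epsilon/5)^2$ in that direction. ∎

Define the potential $\Phi=\ln\int_{\mathcal R}e^{-\langle c,z\rangle}dz$, which is initially zero. Jensen's inequality on $Q$ gives

$$\Phi\ge-D\ln(1/\epsilon)-\langle c,\bar z\rangle. \tag{5}$$

By Lemma 8, each cut lowers $\Phi$ by at least $\ln(6/5)$. So every round ends after finitely many cuts.

Let $m_t,\mu_t,\Sigma_t$ be the values in Step 3 of round $t$. Write $\hat g_t=\ell_tv_t$ and $g_t=g(f_t)$. By (P3) and Step 1,

$$s_t:=\eta\sqrt{\hat g_t^\top\Sigma_t\hat g_t}\le20\eta\rho|\ell_t|\le\tfrac12 .$$

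With Lemma 9, this shows that one round increases $\|c\|_1$ by at most $(3\sqrt D/\epsilon)(2D+\|c\|_1)$. Hence

$$\ln(2+\|c\|_1)=O\big(T\log(2D/\epsilon)\big) \tag{6}$$

throughout. In particular, all the $\hat g_t$ are bounded random variables.

By (4), the update of $c$ raises $\Phi$ by at most $-\eta\langle\hat g_t,\mu_t\rangle+6s_t^2$. Let $N$ be the total number of cuts. Sum the changes in $\Phi$, compare with (5), and take expectations using (P2). This gives

$$\eta\,\mathbb E\sum_t\langle g_t,\mu_t-\bar z\rangle+\ln(6/5)\,\mathbb EN\le D\ln(1/\epsilon)+2400\,\eta^2\rho^2\,\mathbb E\sum_t\ell_t^2. \tag{7}$$

Since $\|g_t\|_1\le d\rho$ and $q$ is supported in the unit cube,

$$|\langle g_t,m_t-\mu_t\rangle|\le\frac{\sqrt{g_t^\top\Sigma_tg_t}}{10T}\le\frac{d\rho}T,\qquad|\langle g_t,\bar z-z(x^*)\rangle|\le d\rho\epsilon .$$

Combining these bounds with (P1) and (7) proves the loss bound.

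For the number of calls, note that $\eta|\langle g_t,\mu_t-\bar z\rangle|\le1/40$ and $2400\eta^2\rho^2\ell_t^2\le3/2$. So (7) gives $\mathbb EN\le6D\ln(1/\epsilon)+12T$. The oracle is called $N+T$ times. ∎

### B.3 Proof of Lemma 2

Consider a polytope in $[0,1]^D$ that is given by inequalities and contains a cube of side $\epsilon$. By the log-concave sampling algorithms of Lovász and Vempala (2006, 2007), the density proportional to $e^{-\langle c,z\rangle}$ on it can be sampled within total variation distance $\zeta$. The time is polynomial in $D$, the number of inequalities, $\log(1/\epsilon)$, $\log(2+\|c\|_1)$ and $1/\zeta$.

Fact 1 bounds the fourth moments of $q$ in isotropic coordinates. So by Chebyshev's inequality, $\mathrm{poly}(D,T,1/\zeta)$ samples give valid $m$ and $A$ except with probability $\zeta$.

Let $K=13T+6D\ln(1/\epsilon)$ and take $\zeta=1/(KT)$. Consider an ideal run in which any invalid estimate is replaced by a valid one. Theorem 1 applies to this run. With probability at least $1-2/T$, it needs no replacement and makes at most $KT$ estimates. By (6), it then takes polynomial time.

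The actual learner gives up, and repeats a fixed action, if it exceeds these limits or produces an inadmissible ellipsoid. It agrees with the ideal run except with probability $2/T$. This adds at most $2d$ to the expected loss and at most $2K$ to the expected number of oracle calls. ∎

## C Proofs from Section 6

### C.1 Proof of Lemma 7

Let $\hat\sigma_i$ indicate a lighter item of pair $i$. Suppose that $\sigma$ differs from $\hat\sigma$ in two positions. Then its key contains at least half the weight of each of two pairs, so it weighs at least as much as the lightest pair. It therefore suffices to compare the pairs, the probes, and the feasible keys within Hamming distance 1 of $\hat\sigma$. ∎

### C.2 Proof of Theorem 4

Fix $\sigma\in H$ and let $\Delta=T^{-1/3}\le1/3$. In each round, draw independent bits $\xi_t\sim\mathrm{Ber}(\Delta)$ and $\zeta_t\sim\mathrm{Ber}(1/2)$, and set

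$$f_t(i,\sigma_i)=0,\qquad f_t(i,1-\sigma_i)=\xi_t,\qquad f_t(\star)=\zeta_t(1-\xi_t).$$

The key $\sigma$ always costs zero, so the $\alpha$-regret equals the expected cost. The cost of a pair is $\mathrm{Ber}(\Delta)$. The cost of a probe is $\mathrm{Ber}((1\pm\Delta)/2)$, which has mean at least $1/3$.

Suppose that a learner has regret at most $T^{2/3}/100$ on every sequence. Suppose also that it uses at most $R$ resources in expectation, where resources are queries in Part 1 and time in Part 2. Let $B=\lfloor T^{2/3}/8\rfloor$. We stop the learner with *success* when it selects a key. We stop it with *failure* when it selects its $(B+1)$-st probe, exceeds $100R$ resources, or completes $T$ rounds.

**The learner usually succeeds.** Let $N_1$ and $N_2$ count the pairs and probes in the unstopped run. The expected cost is at least $\mathbb E[\Delta N_1+N_2/3]$. A failure that is not caused by resources implies $N_2\ge T^{2/3}/8$ or $N_1\ge T-B\ge T/2$. Either way, $\Delta N_1+N_2/3\ge T^{2/3}/24$. By Markov's inequality, the total probability of failure is at most $0.24+0.01=1/4$.

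**The feedback can be simulated without $\sigma$.** Answer every pair with a fresh $\mathrm{Ber}(\Delta)$ bit and every probe with a fair bit. The stopped run observes at most $B$ probes. By the chain rule, the Kullback–Leibler divergence from the simulated transcript to the real one is at most

$$-\tfrac B2\ln(1-\Delta^2)\le B\Delta^2\le\tfrac18 .$$

By Pinsker's inequality, the two transcripts are within total variation distance $1/4$. So the simulation finds a key with probability at least $1/2$.

**Part 1.** Take $H=\{\sigma\}$ with $\sigma$ uniformly random, and $R=2^n/(400(n+1))$. By Lemma 7, the simulation depends on $\sigma$ only through at most $100R(n+1)$ equality tests. It therefore outputs $\sigma$ with probability at most

$$\big(100R(n+1)+1\big)2^{-n}\le\tfrac14+\tfrac18<\tfrac12 .$$

This is a contradiction.

**Part 2.** Given $\varphi$, let $T$ be the least power of 8 that is at least $\max\{27,(100|\varphi|^C)^{1/\delta}\}$. Then $T$ is polynomial in $|\varphi|$, and the learner's regret is at most $T^{2/3}/100$. Run the simulation and check its output against $\varphi$. If $\varphi$ is satisfiable, this finds a satisfying assignment in polynomial time with probability at least $1/2$. It never accepts an unsatisfiable formula. Hence $\mathsf{NP}=\mathsf{RP}$. ∎

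### C.3 Proof of Proposition 1

Let the actions be $\{1,2\}$, $\{3,4\}$ and their subsets. Let $\mathsf{Alg}$ return a singleton of largest reward, which is a $\frac12$-approximation. The learner can then play only singletons or the empty set.

Give items 1 and 2 the rewards of one arm of a two-armed bandit, and give items 3 and 4 the rewards of the other arm. Half the total reward of the best action equals the total reward of the best arm. The empty set earns nothing and reveals nothing. So the $\frac12$-regret is at least the regret of a two-armed bandit learner, which is $\Omega(\sqrt T)$ in the worst case (Auer et al., 2002). ∎
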